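\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Branch curves which are m-equivalent but not isotopic]
{Symplectic branch curves which are m-equivalent but not isotopic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinite families of m-equivalent, pairwise non-isotopic symplectic branch
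curves without negative nodes are constructed in every covering degree at
least four. This answers a question of Auroux on the cancellation of nodes.
We twist the braid monodromy of algebraic branch curves, and count
homomorphisms from the groups of the complements to finite groups to tell the
resulting curves apart.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A map $f\colon X\to\CP^2$ from a closed oriented 4-manifold is a
{\em generic covering\/} if near every point it is modeled, in
orientation-preserving coordinates, on the identity, on $(u,v)\mapsto(u^2,v)$
or on $(u,v)\mapsto(u^3-uv,v)$, and if its set of critical values has only
cusps and transverse double points as singularities. This set $D\subset\CP^2$
is the {\em branch curve\/} of $f$. By work of Auroux \cite{A1} and
Auroux--Katzarkov \cite{AK1}, every closed symplectic 4-manifold admits a
generic covering with symplectic branch curve. The double points, or
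{\em nodes}, of such a curve may be positive or negative. When $f$ is deformed,
two branches of $D$ which involve disjoint pairs of sheets can be pushed
across each other, so that two nodes of opposite signs are created or
cancelled. The relation generated by this move and by isotopy is called
{\em m-equivalence}. (It is defined in terms of braid monodromy in
Section~\ref{twist}.) The symplectic invariant of $X$ constructed in \cite{AK1}
is a sequence of m-equivalence classes.

The extra move makes this invariant hard to use. For example, it may change
the group $\pi_1(\CP^2-D)$, which is why Auroux, Donaldson, Katzarkov and Yotov
\cite{ADKY} replace that group by a quotient, the stabilized fundamental group.
One could hope that the difficulty disappears when one compares curves
without negative nodes, such as algebraic branch curves. This is the content
of the following question of Auroux \cite{A3}; see \cite{A2} for related
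problems.

\begin{question}\label{quest}
Let two branch curves without negative nodes be m-equivalent. Are they
isotopic? In algebraic terms, are their braid monodromy factorizations related
by Hurwitz moves and a global conjugation?
\end{question}

Infinite families of non-isotopic symplectic curves with fixed degree and fixed
numbers of cusps and positive nodes were discovered by Moishezon \cite{M2}.
Auroux, Donaldson and Katzarkov \cite{ADK} showed that his construction amounts
to Luttinger surgery on the covering manifold, whereas an m-equivalence leaves
that manifold unchanged. Auroux, Kulikov and Shevchishin \cite{AKS} proved that
irreducible braided curves with the same numerical data are related by
isotopies and by creations and cancellations of nodes, but their moves need not
be compatible with a covering.

For coverings of degree at most three no nodes can be created, and
Question~\ref{quest} trivially has a positive answer. We show that in all other
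degrees the answer is negative.

\begin{theorem}\label{main}
For every $N\geq4$ there is a holomorphic generic covering $X\to\CP^2$ of
degree $N$ whose branch curve $D$ is m-equivalent to infinitely many symplectic
branch curves without negative nodes, the complements of which have pairwise
non-isomorphic fundamental groups. Each of these m-equivalences creates and
cancels a single pair of nodes. For $N\geq8$ one can take a generic projection
of a general surface of degree $N$ in $\CP^3$.
\end{theorem}

More precisely, $X$ can be a general hypersurface of degree $kN$ in the weighted
projective space $\mathbb{P}(1,1,1,k)$ whenever $N\geq4$ and $kN\geq8$. For
$k=1$ the groups in the theorem are the quotients
\begin{equation}\label{groups}
B_N/\ncl{\Delta_N^2,\ [x,(xy)^{2n}]},\qquad n=1,3,9,27,\ldots
\end{equation}
of the braid group, where $\Delta_N^2$ is the full twist, $x=\tau_1$ and
$y=\tau_2^2\tau_3\tau_2^{-2}$ in the standard generators. In particular, the
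fundamental group of the complement is not an invariant of m-equivalence even
among curves without negative nodes. Since complex curves of a given degree
have finitely many topological types, we also obtain the following.

\begin{corollary}\label{nonalg}
The m-equivalence class of an algebraic branch curve can contain infinitely
many isotopy classes of curves which have no negative nodes and are not
isotopic to any complex curve.
\end{corollary}

To prove Theorem~\ref{main} we find, inside the braid monodromy of $D$, two
consecutive copies of the braid monodromy of a quartic surface, and we conjugate
one of them by a power of a half twist. This way of twisting a doubled word is
borrowed from the theory of Lefschetz fibrations; see Smith \cite{Sm} and
Ozbagci--Stipsicz \cite{OS}. Our twist is chosen so that it is absorbed by one
extra node, but adds a nontrivial relation to the group of the complement.

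\section{Twisting a doubled factorization}\label{twist}

Let $F_d$ be the free group on $\gamma_1,\ldots,\gamma_d$, viewed as a geometric
basis of the fundamental group of a disk with $d$ punctures. The braid group
$B_d$, with generators $\sigma_1,\ldots,\sigma_{d-1}$, acts on $F_d$ from the
right by
$$\gamma_i*\sigma_i=\gamma_i\gamma_{i+1}\gamma_i^{-1},\qquad
\gamma_{i+1}*\sigma_i=\gamma_i,\qquad
\gamma_j*\sigma_i=\gamma_j\quad(j\neq i,i+1).$$
For $e\leq d$ we use the standard inclusions $F_e\subset F_d$ and
$B_e\subset B_d$. The next two definitions are those of \cite{AK1};
see also \cite[\S1.1]{AK2}.

\begin{definition}\label{fact}
A {\em cuspidal factorization\/} of $\Delta_d^2$ is a sequence $\cF$ of braids
$Q_j^{-1}\sigma_1^{r_j}Q_j$, with $r_j\in\{1,2,-2,3\}$, whose product is the
full twist $\Delta_d^2$. It is {\em positive\/} if no $r_j$ equals $-2$.
A {\em geometric monodromy representation\/} for $\cF$ is a surjection
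$\theta\colon F_d\to S_N$ which sends each $\gamma_i$ to a transposition, sends
$\gamma_1\cdots\gamma_d$ to the identity, and has the following property. The
transpositions $\theta(\gamma_1*Q_j)$ and $\theta(\gamma_2*Q_j)$ are equal if
$r_j=1$, are disjoint if $r_j=\pm2$, and do not commute if $r_j=3$.
\end{definition}

\begin{definition}\label{meq}
Two pairs $(\cF,\theta)$ are {\em m-equivalent\/} if they are related by a
sequence of the following operations and their inverses:
\begin{enumerate}
\item a {\em Hurwitz move}, which replaces consecutive factors $a,b$ by
$b,b^{-1}ab$;
\item a {\em global conjugation\/} of all factors by one braid, together with
the corresponding change of $\theta$;
\item a {\em pair creation}, which inserts $Q^{-1}\sigma_1^{2}Q$ and
$Q^{-1}\sigma_1^{-2}Q$ as consecutive factors, provided that
$\theta(\gamma_1*Q)$ and $\theta(\gamma_2*Q)$ are disjoint transpositions.
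\end{enumerate}
\end{definition}

We recall the geometric meaning of these notions from \cite{AK1, ADKY}. A curve
$D\subset\CP^2$ of degree $d$ with cusps and nodes is {\em braided\/} with
respect to a linear projection to $\CP^1$ if the following holds. It misses the
center, it is positively transverse to the fibers away from its cusps and from
finitely many simple tangencies (both of which have the complex local model),
and its tangencies, nodes and cusps lie in distinct fibers. We call these points
{\em special}, and their images {\em critical values}. We assume that $\infty$
is not a critical value. A distinguished system of paths from a regular value to
the critical values gives a cuspidal factorization $\cF$, the {\em braid
monodromy\/} of $D$. Tangencies, positive nodes, negative nodes and cusps
contribute the exponents $1,2,-2$ and $3$, respectively. Every cuspidal
factorization is the braid monodromy of a symplectic braided curve, and a
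geometric monodromy representation $\theta$ determines a generic covering of
degree $N$ branched along this curve.

For a sequence $\cW$ of braids in $B_e$, let $K(\cW)\subset F_e$ be the normal
subgroup generated by the elements $\gamma^{-1}(\gamma*b)$, where
$\gamma\in F_e$ and $b$ is a term of $\cW$. The Zariski--van Kampen theorem
states that
\begin{equation}\label{zvk}
\pi_1(\C^2-D)=F_d/K(\cF),\qquad
\pi_1(\CP^2-D)=G(\cF):=F_d/\ncl{K(\cF),\gamma_1\cdots\gamma_d}.
\end{equation}
In particular, Hurwitz moves and global conjugations preserve the isomorphism
type of $G(\cF)$.

\begin{remark}\label{conj}
Let $\cW^u$ be obtained from $\cW$ by replacing each term $b$ with $u^{-1}bu$.
Then $K(\cW^u)=K(\cW)*u$. Indeed, for $\gamma=\beta*u$ we have
$\gamma^{-1}(\gamma*u^{-1}bu)=(\beta^{-1}(\beta*b))*u$.
\end{remark}

For the rest of this section we fix a positive cuspidal factorization $\cF$ of
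$\Delta_d^2$, with a geometric monodromy representation $\theta$, which
satisfies three conditions:
\begin{itemize}
\item[(a)] $\cF=\cE\cdot\cW\cdot\cW$, where $\cW$ is a cuspidal factorization
of $\Delta_e^2$ in $B_e\subset B_d$;
\item[(b)] $\theta(\gamma_1)$ and $\theta(\gamma_2)$ are disjoint
transpositions;
\item[(c)] the group $F_e/K(\cW)$ is generated by $\gamma_3,\ldots,\gamma_e$.
\end{itemize}
For $n\geq1$ put
$$u_n=\sigma_1^{4n},\qquad \cF_n=\cE\cdot\cW\cdot\cW^{u_n},\qquad
c_n=[\gamma_1,(\gamma_1\gamma_2)^{2n}].$$
Since $\sigma_1$ commutes with $\Delta_e^2$, the sequence $\cF_n$ is again a
positive cuspidal factorization of $\Delta_d^2$. The braid $u_n$ fixes
$\gamma_3,\ldots,\gamma_d$, and
\begin{equation}\label{action}
\gamma_i*u_n=(\gamma_1\gamma_2)^{2n}\,\gamma_i\,(\gamma_1\gamma_2)^{-2n}
\qquad(i=1,2).
\end{equation}

\begin{lemma}\label{mequiv}
The homomorphism $\theta$ is a geometric monodromy representation for $\cF_n$.
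The pair $(\cF_n,\theta)$ is obtained from $(\cF,\theta)$ by one pair creation,
followed by Hurwitz moves and one pair cancellation.
\end{lemma}

\begin{proof}
By (b) and (\ref{action}) we have $\theta(\gamma*u_n)=\theta(\gamma)$ for all
$\gamma\in F_d$. Conjugating a factor by $u_n$ replaces $Q_j$ with $Q_ju_n$, so
the transpositions in Definition~\ref{fact} do not change. This proves the first
claim.

By (b) we may insert the factors $\sigma_1^2$ and $\sigma_1^{-2}$ at the end of
$\cF$. Let $\mathcal A$ be any sequence with product $\Delta_e^2$. Then Hurwitz
moves give
$$\mathcal A\cdot\sigma_1^2\ \sim\ \sigma_1^2\cdot\mathcal A^{\sigma_1^2}\ \sim\
\mathcal A^{\sigma_1^2}\cdot(\Delta_e^{-2}\sigma_1^2\Delta_e^{2})\ =\
\mathcal A^{\sigma_1^2}\cdot\sigma_1^2 .$$
(This is a standard manipulation; compare \cite[Lemma~6]{A4}.) Applying it $2n$
times, we turn $\cF\cdot\sigma_1^2\cdot\sigma_1^{-2}$ into
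$\cF_n\cdot\sigma_1^2\cdot\sigma_1^{-2}$. The last two factors can now be
cancelled.
\end{proof}

\begin{lemma}\label{group}
$G(\cF_n)=G(\cF)/\ncl{c_n}$.
\end{lemma}

\begin{proof}
Every factor of $\cF$ already occurs in $\cE\cdot\cW$. By Remark~\ref{conj},
the group $G(\cF_n)$ is therefore the quotient of $G(\cF)$ by the normal closure
of $K(\cW)*u_n$. Consider any homomorphism $G(\cF)\to H$. Let
$h\colon F_e\to H$ be the induced map and put $h'(\gamma)=h(\gamma*u_n)$.
We have to show that $h'$ kills $K(\cW)$ if and only if $h(c_n)=1$.

If $h(c_n)=1$, then $h(\gamma_1\gamma_2)^{2n}$ commutes with $h(\gamma_1)$, and
hence also with $h(\gamma_2)$. By (\ref{action}) we get $h'=h$, and $h$ kills
$K(\cW)$.

Conversely, suppose that $h'$ kills $K(\cW)$. Then $h$ and $h'$ both descend to
$F_e/K(\cW)$. They agree on $\gamma_3,\ldots,\gamma_e$, so by (c) they are
equal. The equality $h'(\gamma_1)=h(\gamma_1)$ says that $h(c_n)=1$.
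\end{proof}

Next we give a criterion for the groups $G(\cF_n)$ to be distinct. Let $N\geq4$.
We denote the standard generators of $B_N$ by $\tau_1,\ldots,\tau_{N-1}$, and set
$$x=\tau_1,\qquad y=\tau_2^2\tau_3\tau_2^{-2}.$$
The permutations of $x$ and $y$ are $(1\,2)$ and $(3\,4)$.

Let $L=\Z^{N-1}$ have basis $e_1,\ldots,e_{N-1}$, and give it the skew-symmetric
form with $\langle e_i,e_{i+1}\rangle=1$ and $\langle e_i,e_j\rangle=0$ for
$|i-j|\neq1$. For $a\in L$ let $T_a(v)=v+\langle a,v\rangle a$. The assignment
$\tau_i\mapsto T_{e_i}$ defines a representation $\rho$ of $B_N$ by isometries of
$L$, namely the reduced Burau representation at $-1$. For an isometry $A$ we have
$AT_aA^{-1}=T_{Aa}$. Since $\Delta_N^2$ is central, it follows that
$\rho(\Delta_N^2)e_i=\pm e_i$ for each $i$. The signs agree because the form is
preserved, so $\rho(\Delta_N^2)=\pm I$. For every odd $m\geq3$ we thus get a
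homomorphism to a finite group,
$$\rho_m\colon B_N/\langle\Delta_N^2\rangle\to H_m:=GL(L/mL)/\{\pm I\}.$$

\begin{lemma}\label{modm}
For odd $m\geq3$, the element $\rho_m([x,(xy)^{2n}])$ is trivial if and only if
$m$ divides $n$.
\end{lemma}

\begin{proof}
Put $a=e_1$ and $b=T_{e_2}^2e_3=e_3+2e_2$. Then $\rho(x)=T_a$, $\rho(y)=T_b$ and
$\langle a,b\rangle=2$. The space $L\otimes\Q$ is the direct sum of the plane
spanned by $a,b$ and of its orthogonal complement, on which $T_a$, $T_b$ and
$T_{a+b}$ act trivially. On the plane, in the basis $a,b$, we have
$$T_a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
T_b=\begin{pmatrix}1&0\\-2&1\end{pmatrix},\qquad
(T_aT_b)^2=\begin{pmatrix}5&-4\\4&-3\end{pmatrix}=T_{a+b}^{-2}.$$
Hence $S:=\rho((xy)^{2n})$ is given by $S(v)=v-2n\langle a+b,v\rangle(a+b)$.
If $m$ divides $n$, then $S\equiv I$ modulo $m$, and the commutator is trivial.

Conversely, suppose that $T_aST_a^{-1}\equiv\pm S$ modulo $m$. The sign must be
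$+$, because $S^m\equiv I$ while $(-S)^m\equiv-I\not\equiv I$. So $T_a$ and $S$
commute modulo $m$. But
$$T_aS(a)-ST_a(a)=4n\bigl(T_a(a+b)-(a+b)\bigr)=8n\,e_1 .$$
Thus $m$ divides $8n$, and therefore it divides $n$.
\end{proof}

\begin{proposition}\label{distinct}
Suppose that $(\cF,\theta)$ satisfies {\rm (a)}, {\rm (b)}, {\rm (c)} and
\begin{itemize}
\item[(d)] there is a homomorphism
$\bar\psi\colon G(\cF)\to B_N/\langle\Delta_N^2\rangle$ with
$\bar\psi(\gamma_1)=x$ and $\bar\psi(\gamma_2)=y$.
\end{itemize}
Then the groups $G(\cF_{3^i})$, $i=0,1,2,\ldots$, are pairwise non-isomorphic.
\end{proposition}

\begin{proof}
Let $n=3^i$ and $m=3^j$ with $i<j$. By Lemma~\ref{group}, the set
$\mathrm{Hom}(G(\cF_n),H_m)$ consists of those elements of the finite set
$\mathrm{Hom}(G(\cF),H_m)$ which kill $c_n$, and likewise for $\cF_m$. As $n$
divides $m$, a homomorphism which kills $c_n$ also kills $c_m$. By
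Lemma~\ref{modm}, the homomorphism $\rho_m\bar\psi$ kills $c_m$ but not $c_n$.
Consequently
$$|\mathrm{Hom}(G(\cF_n),H_m)|<|\mathrm{Hom}(G(\cF_m),H_m)|,$$
and the two groups are not isomorphic.
\end{proof}

\section{Branch curves of hypersurfaces}\label{hyper}

We now find algebraic branch curves which satisfy (a)--(d). Let $V_{N,k}$ be the
vector space of polynomials
$$P(s,z,t)=\sum_{j=0}^N a_j(s,z)\,t^{N-j},\qquad \deg a_j\leq jk .$$
If $a_0\neq0$, then $P$ defines a compact surface $X_P$ in the total space of
$\mathcal O(k)\to\CP^2$, where $(s,z)$ are affine coordinates on $\CP^2$. This is
a hypersurface of degree $kN$ in $\mathbb P(1,1,1,k)$. The map $X_P\to\CP^2$ has
degree $N$, and for $k=1$ it is the projection of a surface in $\CP^3$ from a
point. Its branch curve $D_P$ is defined by the discriminant of $P$ with respect
to $t$, and has degree $d=kN(N-1)$.

\begin{definition}\label{general}
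Stratify the space of monic polynomials of degree $N$ by the multiplicities of
the roots. We call $P$ {\em general\/} if $a_0\neq0$, the section
$(a_j/a_0)_{j\geq1}$ of $\bigoplus_{j=1}^N\mathcal O(jk)$ is transverse to all
strata, and $D_P$ is braided with respect to the projection $(s,z)\mapsto s$,
with $\infty$ a regular value.
\end{definition}

A transverse section meets only the strata of codimension at most two. The
nontrivial ones correspond to one double root, two double roots and one triple
root. It follows that $X_P$ is smooth and that $X_P\to\CP^2$ is a generic
covering. The three strata give the smooth points, the nodes and the cusps of
$D_P$. Transverse sections are dense, since the bundle is globally generated.
The condition on the projection can then be achieved by a projective
transformation of $\CP^2$ arbitrarily close to the identity. Thus the general
polynomials form a dense Zariski open subset of $V_{N,k}$. This set is connected,
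so up to isotopy the covering does not depend on the choice of a general $P$.

Following the roots of $P$ along loops defines a homomorphism
$$\psi_P\colon\pi_1(\C^2-D_P)\to B_N ,$$
which by (\ref{zvk}) we also regard as defined on $F_d$. Its composition $\theta$
with $B_N\to S_N$ is the geometric monodromy representation of the covering.
Along a large circle in a regular fiber $\{s=\mathrm{const}\}$, the roots are
asymptotic to $z^k$ times $N$ distinct constants. Hence
$\psi_P(\gamma_1\cdots\gamma_d)=\Delta_N^{2k}$, and $\psi_P$ induces
$$\bar\psi_P\colon\pi_1(\CP^2-D_P)\to B_N/\langle\Delta_N^2\rangle .$$
We use the following classical computation. Except for the identification of
the groups (\ref{groups}), we need it only for $N=4$.

\begin{theorem}[Moishezon \cite{M1}]\label{moish}
Let $P\in V_{N,1}$ be general. Then $\pi_1(\C^2-D_P)\cong B_N$. Moreover, the
braid monodromy of a smooth plane curve of degree $N$ under a generic projection
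is $(\tau_1\cdot\tau_2\cdot\ldots\cdot\tau_{N-1})^N$, up to Hurwitz moves and
global conjugation.
\end{theorem}

For $k=1$, the sequence $\psi_P(\gamma_1),\ldots,\psi_P(\gamma_d)$ is the braid
monodromy of a smooth plane section of $X_P$, so $\psi_P$ is onto. The group
$B_N$ is finitely generated and residually finite, hence Hopfian. Therefore
$\psi_P$ itself is an isomorphism when $k=1$.

Fix a general polynomial $R\in V_{4,1}$, monic in $t$. Its branch curve $D_R$
has degree $12$. After a translation of $s$ we may assume that $0$ is not a
critical value of $D_R$, and we use $\{s=0\}$ as the reference fiber.

\begin{lemma}\label{basis}
There is a geometric basis $\gamma_1,\ldots,\gamma_{12}$ of the reference fiber
such that $\psi_R(\gamma_1)=x$, $\psi_R(\gamma_2)=y$, and
$\gamma_3,\ldots,\gamma_{12}$ generate $\pi_1(\C^2-D_R)$.
\end{lemma}

\begin{proof}
Hurwitz moves on the sequence $(\psi_R(\gamma_i))$ are realized by changes of the
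geometric basis. By Theorem~\ref{moish} we can therefore start from the sequence
$\tau_1,\tau_2,\tau_3$ repeated four times. Move the fifth and sixth terms,
unchanged, to the third and fourth places. The sequence now begins with
$\tau_1,\tau_2,\tau_2,\tau_3$. Two inverse Hurwitz moves change this beginning to
$$\tau_1,\quad \tau_2^2\tau_3\tau_2^{-2},\quad \tau_2,\quad \tau_2 .$$
The last six terms have not been touched, and they generate $B_4$. Since $\psi_R$
is an isomorphism, the lemma follows.
\end{proof}

From now on $\cW$ denotes the braid monodromy of $D_R$ with respect to this
basis. It is a positive cuspidal factorization of $\Delta_{12}^2$.

\begin{proposition}\label{double}
Let $N\geq4$ and $kN\geq8$. There is a general $P\in V_{N,k}$ such that, for
suitable choices of paths and of a geometric basis, the braid monodromy of $D_P$
has the form $\cE\cdot\cW\cdot\cW$, and the restriction of $\psi_P$ to $F_{12}$
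is $\psi_R$ followed by the inclusion $B_4\subset B_N$.
\end{proposition}

\begin{proof}
We first produce the word $\cW\cdot\cW$ by a base change. Put
$R'(s,z,t)=R(s^2,z,t)$. The coefficient of $t^{4-j}$ in $R'$ has degree at most
$2j$, while in $V_{N,k}$ this coefficient may have degree $k(N-4+j)$. For
$0\leq j\leq4$ we have $2j\leq k(N-4+j)$. This is clear for $k\geq2$, and for
$k=1$ it follows from $N\geq8$. Hence $R'\in V_{N,k}$.

Choose a closed disk $\Omega$ about $0$ such that the interior of its image under
$s\mapsto s^2$ contains the paths $\eta_1,\ldots,\eta_l$ used to define $\cW$.
Choose a closed disk $\Omega'$ in the $z$-plane so large that the discriminant
curve $D'$ of $R'$ satisfies
$D'\cap(\Omega\times\C)\subset\Omega\times\mathrm{int}\,\Omega'$. Put
$U=\Omega\times\Omega'$. The map $(s,z)\mapsto(s^2,z)$ is a local biholomorphism
away from the line $\{s=0\}$, and this line meets $D_R$ transversely at smooth
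points. So on $U$ the coefficient map of $R'$ is transverse to all strata, and
$D'$ is braided over $\Omega$.

Each path $\eta_j$ has two lifts starting at $0$. In counterclockwise order the
lifts are $\eta_1^+,\ldots,\eta_l^+,\eta_1^-,\ldots,\eta_l^-$, and they form a
distinguished system for the critical values of $D'$. The reference fiber is
unchanged, and the monodromy associated with $\eta_j^{\pm}$ equals the one
associated with $\eta_j$. Thus the braid monodromy of $D'\cap U$ is
$\cW\cdot\cW$, and the roots of $R'$ define the homomorphism $\psi_R$ on
$F_{12}$.

Next we perturb $R'$ to a general element of $V_{N,k}$. Let
$$P=R'+\delta t^N+P_1 .$$
Here $\delta=0$ if $N=4$, and otherwise $\delta>0$ is small. The polynomial
$P_1\in V_{N,k}$ is chosen afterwards, as small as we please, so that $P$ is
general. Over a neighborhood of $U$, four roots of $P$ are close to the roots of
$R'$. If $N>4$, substitute $t=\lambda w$ with $\lambda^{N-4}=1/\delta$. Then
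$\lambda^{-4}P$ is uniformly close to $w^4+w^N$ near $U$. So the other $N-4$
roots are simple, and they stay in fixed disjoint disks far from the first four.

Let $R''$ be the monic quartic whose roots are the first four roots of $P$. Its
coefficients are holomorphic near $U$ and close to those of $R'$, and $D_P\cap U$
is its discriminant curve. The following conditions are open: transversality to
the strata, disjointness of the curve from $\Omega\times\partial\Omega'$, and
being braided with no critical value on $\partial\Omega$. Hence the discriminant
curves of $(1-r)R'+rR''$, $0\leq r\leq1$, form an isotopy of braided curves in
$U$. We carry the paths and the basis along this isotopy. It follows that
$D_P\cap U$ has braid monodromy $\cW\cdot\cW$. It also follows that on $F_{12}$
the homomorphism $\psi_P$ is $\psi_R$ followed by $B_4\subset B_N$, where $B_4$
is the braid group of a disk containing only the first four roots.

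It remains to take the rest of $D_P$ into account. Move the base point and the
$2l$ paths slightly, so that they avoid the other critical values of $D_P$.
Complete them to a distinguished system in which they come last. Extend
$\gamma_1,\ldots,\gamma_{12}$ to a geometric basis of the whole reference fiber,
in such a way that $B_{12}\subset B_d$ is the braid group of the disk $\Omega'$.
The curve $D_P$ misses $\Omega\times\partial\Omega'$, so parallel transport along
paths in $\Omega$ can be chosen to preserve $\Omega'$. Therefore the last $2l$
factors of the braid monodromy of $D_P$ are supported in $\Omega'$, and they are
those of $D_P\cap U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $N\geq4$, choose $k$ with $kN\geq8$; the choice $k=1$ is allowed when
$N\geq8$. Let $P$ and $\cF=\cE\cdot\cW\cdot\cW$ be as in
Proposition~\ref{double}, and let $\theta$ be the geometric monodromy
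representation of $X_P\to\CP^2$. The factorization $\cF$ is positive because
$D_P$ is a complex curve, and it satisfies (a) with $e=12$. By Lemma~\ref{basis}
and Proposition~\ref{double} we have $\psi_P(\gamma_1)=x$ and
$\psi_P(\gamma_2)=y$. Thus $\theta(\gamma_1)=(1\,2)$ and
$\theta(\gamma_2)=(3\,4)$, which gives (b), and the homomorphism $\bar\psi_P$
gives (d). Since $F_{12}/K(\cW)=\pi_1(\C^2-D_R)$, condition (c) is the last
assertion of Lemma~\ref{basis}.

Let $D_n$ be a symplectic braided curve with braid monodromy $\cF_n$. It has no
negative nodes. By Lemma~\ref{mequiv} it is the branch curve of a generic
covering of degree $N$, and it is m-equivalent to $D_P$ through the creation and
cancellation of one pair of nodes. By (\ref{zvk}) and Proposition~\ref{distinct},
the groups $\pi_1(\CP^2-D_n)$ for $n=1,3,9,\ldots$ are pairwise non-isomorphic.
In particular, no two of these curves are isotopic, and no two of their
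factorizations are related by Hurwitz moves and a global conjugation.

Finally, for $k=1$ the map $\bar\psi_P$ is an isomorphism by
Theorem~\ref{moish}. Lemma~\ref{group} then identifies $\pi_1(\CP^2-D_n)$ with
the group (\ref{groups}).
\end{proof}

\begin{remark}
The coverings branched along the curves $D_n$ all have the same total space. By
\cite{AK1}, a pair $(\cF,\theta)$ determines a symplectic 4-manifold, and
m-equivalent pairs determine symplectomorphic ones. The Lefschetz pencils
obtained by composing the coverings with the projection to $\CP^1$ also agree.
Indeed, their monodromy is obtained by lifting the braids to the mapping class
group of the fiber, and the braid $\sigma_1^2$ lifts to the identity when
$\theta(\gamma_1)$ and $\theta(\gamma_2)$ are disjoint \cite[\S5]{AK1}. So a
single holomorphic Lefschetz pencil can arise from infinitely many inequivalent
generic coverings without negative nodes.
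\end{remark}

\begin{remark}
Our smallest examples have $N=4$ and $k=2$, and the curves then have degree $24$.
The argument uses that the covering surface lies in the total space of a line
bundle over $\CP^2$, since this is what lifts $\theta$ to $B_N$. It makes no
claim about the asymptotically holomorphic coverings of \cite{A1, AK1}, which are
defined by high powers of a line bundle on a fixed manifold. It also leaves open
whether Theorem~\ref{main} holds for the surfaces of degree $4$, $5$, $6$ and $7$
in $\CP^3$.
\end{remark}

\begin{thebibliography}{ADKY}

\bibitem[A1]{A1} D. Auroux,
{\em Symplectic 4-manifolds as branched coverings of $\CP^2$},
Invent. Math. {\bf 139} (2000), 551--602.

\bibitem[A2]{A2} D. Auroux,
{\em Some open questions about symplectic 4-manifolds, singular plane curves and
braid group factorizations},
European Congress of Mathematics (Stockholm, 2004), Eur. Math. Soc., 2005,
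23--40.

\bibitem[A3]{A3} D. Auroux,
{\em Mapping class group factorizations and symplectic 4-manifolds: some open
problems},
Problems on mapping class groups and related topics, Proc. Sympos. Pure Math.
{\bf 74}, Amer. Math. Soc., 2006, 123--132.

\bibitem[A4]{A4} D. Auroux,
{\em A stable classification of Lefschetz fibrations},
Geom. Topol. {\bf 9} (2005), 203--217.

\bibitem[ADK]{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov,
{\em Luttinger surgery along Lagrangian tori and non-isotopy for singular
symplectic plane curves},
Math. Ann. {\bf 326} (2003), 185--203.

\bibitem[ADKY]{ADKY} D. Auroux, S. K. Donaldson, L. Katzarkov and M. Yotov,
{\em Fundamental groups of complements of plane curves and symplectic
invariants},
Topology {\bf 43} (2004), 1285--1318.

\bibitem[AK1]{AK1} D. Auroux and L. Katzarkov,
{\em Branched coverings of $\CP^2$ and invariants of symplectic 4-manifolds},
Invent. Math. {\bf 142} (2000), 631--673.

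\bibitem[AK2]{AK2} D. Auroux and L. Katzarkov,
{\em A degree doubling formula for braid monodromies and Lefschetz pencils},
Pure Appl. Math. Q. {\bf 4} (2008), 237--318.

\bibitem[AKS]{AKS} D. Auroux, V. S. Kulikov and V. Shevchishin,
{\em Regular homotopy of Hurwitz curves},
Izv. Math. {\bf 68} (2004), 521--542.

\bibitem[M1]{M1} B. Moishezon,
{\em Stable branch curves and braid monodromies},
Algebraic geometry (Chicago, 1980), Lecture Notes in Math. {\bf 862}, Springer,
1981, 107--192.

\bibitem[M2]{M2} B. Moishezon,
{\em The arithmetic of braids and a statement of Chisini},
Geometric topology (Haifa, 1992), Contemp. Math. {\bf 164}, Amer. Math. Soc.,
1994, 151--175.

\bibitem[OS]{OS} B. Ozbagci and A. I. Stipsicz,
{\em Contact 3-manifolds with infinitely many Stein fillings},
Proc. Amer. Math. Soc. {\bf 132} (2004), 1549--1558.

\bibitem[Sm]{Sm} I. Smith,
{\em Lefschetz fibrations and the Hodge bundle},
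Geom. Topol. {\bf 3} (1999), 211--233.

\end{thebibliography}

\end{document}
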